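\documentclass{article}
\usepackage{amsthm,amsmath,amssymb,fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{{\R^n}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\test}{C_c^\infty(\Omega;\Rn)}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Well-posedness of Eringen's model with the Riesz kernel\\
by doubling increments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Eringen's theory of nonlocal elasticity the stress is obtained by averaging
the local stress against an interaction kernel.
Evgrafov and Bellido proved that for the Riesz kernel the Dirichlet problem on
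a bounded Lipschitz domain is well-posed in the fractional Sobolev space
\(H^s_0\), \(s\neq 1/2\).
The Korn inequality needed for this has since been reduced to a short
computation, but the comparison of the elastic energy with the Sobolev norm of
the domain still rests on the fractional Hardy inequality.
We replace that step with an elementary identity relating the increments of a
function over the steps \(z\) and \(2z\), which treats \(s<1/2\) and \(s>1/2\)
at once.
The outcome is a short, self-contained proof of the full theorem.
The argument also covers heterogeneous materials and, for \(s>1/2\), arbitrary
bounded open sets.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Nonlocal theories of elasticity let the stress at a point depend on the
deformation of the material around it.
In the integral model of Eringen~\cite{eringen} this dependence is an average
of the local stress, and the solvability of the equilibrium equations depends
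on the averaging kernel.
Evgrafov and Bellido~\cite{EB} showed that smooth kernels lead in general to
ill-posed problems.
Their main theorem~\cite[Theorem~13]{EB} concerns the Riesz kernel of order
\(\alpha\in(0,2]\cap(0,n)\), \(\alpha\neq1\).
It states that the homogeneous Dirichlet problem on a bounded Lipschitz domain
\(\Omega\subset\Rn\) has a unique solution in \(H^s_0(\Omega;\Rn)\),
\(s=1-\alpha/2\).

Their proof has two parts.
The first compares the elastic energy with a fractional seminorm on the whole
space, by means of a nonlocal Korn inequality, the spectral theorem, and
mollification of the kernel.
The second compares this seminorm with the norm of \(H^s_0(\Omega;\Rn)\), which
only involves pairs of points of \(\Omega\).
It quotes a fractional Friedrichs inequality and the theorem that extension by
zero is bounded on \(H^s_0\) for \(s\neq1/2\)
\cite[Theorem~3.33]{mclean}.
The Lipschitz boundary and the restriction \(\alpha\neq1\) enter through this
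last theorem.
Its standard proof establishes a fractional Hardy inequality on a half-line, in
two cases, transfers it to \(\Omega\) with the weight
\(\dist(x,\partial\Omega)^{-2s}\), and then bounds the interaction of
\(\Omega\) with its complement; see~\cite{mclean}, and
also~\cite{grisvard,dyda}.

Later work has shortened the first part.
\v{S}ilhav\'y~\cite{silhavy} proved Korn's inequality for the fractional strain
with Fourier and Riesz transforms.
Bellido, Cueto and Mora-Corral~\cite{BCM} deduced it from the classical Korn
inequality, and Bellido and Garc\'ia-S\'aez~\cite{BG} extended that method to
general nonlocal gradients.
For the Riesz kernel these papers use norms on the whole space.
To obtain the theorem of~\cite{EB} from them, one still has to supply the
second part.

Here we prove both parts directly.
For the first we keep the known Fourier argument.
For the second we write the increment of \(u\) over a step \(2z\) as the sum of
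two consecutive increments over the step \(z\), expand the square, and
integrate over a cone of steps.
By scaling, the integral of the mixed term is \(4^s-2\) times the squared
seminorm.
When the cone points into \(\Omega\), one factor of the mixed term is a
difference of values of \(u\) at two points of \(\Omega\), and the
Cauchy--Schwarz inequality gives the required bound.
We use no Hardy inequality, distance function, or flattening of the boundary,
and we do not distinguish \(s<1/2\) from \(s>1/2\).
Beyond basic real analysis and Hilbert space theory, the only fact we quote is
the formula for the Fourier transform of the Riesz kernel.

The norm equivalence obtained in this way is classical.
Our contribution is its proof through Lemma~\ref{lem:doubling}, which we have
not found in the literature.
Comparing the steps \(z\) and \(2z\) is an old device, which underlies
Marchaud's inequality~\cite[Chapter~2]{DL}, and the factor \(4^s-2\) is
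familiar from the correlation of consecutive increments of fractional Brownian
motion~\cite{MVN}.
Lemma~\ref{lem:cone} is the computation of~\cite[Proposition~3.4]{DPV}
restricted to a cone.
The cut-off estimate and the Friedrichs inequality in
Proposition~\ref{prop:norms} are proved in the usual way.

The paper is arranged as follows.
Section~\ref{sec:model} states the problem.
In Section~\ref{sec:riesz} we estimate the energy
(Subsection~\ref{subsec:korn}), prove the doubling lemma
(Subsection~\ref{subsec:doubling}), and deduce the main result,
Theorem~\ref{thm:main} (Subsection~\ref{subsec:exist}).
Section~\ref{sec:ext}, on which that proof does not depend, treats
heterogeneous materials, irregular domains, and other kernels.

\section{The nonlocal elasticity problem}
\label{sec:model}

Let \(\Omega\subset\Rn\), \(n\ge1\), be a bounded open set with Lipschitz
boundary.
Thus near each boundary point, in suitable orthonormal coordinates
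\(x=(x',x_n)\), the set \(\Omega\) coincides with \(\{x_n>\gamma(x')\}\) for a
Lipschitz function \(\gamma\).
The stiffness tensor \(C\) is a symmetric linear map on the space \(\Sn\) of
symmetric matrices, and for some \(\overline C\ge\underline C>0\) it satisfies
\begin{equation}\label{eq:C}
  \underline C\,|\epsilon|^2\le C\epsilon:\epsilon\le\overline C\,|\epsilon|^2,
  \qquad \epsilon\in\Sn,
\end{equation}
where \(:\) and \(|\cdot|\) are the Frobenius product and norm.
The strain of a displacement \(u\) is
\(\varepsilon_u=[\nabla u+(\nabla u)^{\mathrm T}]/2\).

For \(0<\beta<n\) the Riesz kernel of order \(\beta\) is
\[
  A_\beta(z)=c_\beta^{-1}|z|^{\beta-n},\qquad
  c_\beta=\pi^{n/2}2^\beta\,\Gamma(\beta/2)/\Gamma((n-\beta)/2).
\]
With \(\hat\phi(\xi)=\int_\Rn\phi(x)e^{-2\pi i x\cdot\xi}\dd x\), all real
Schwartz functions \(\phi,\psi\) satisfy \cite[Chapter~V, \S1.1]{stein}
\begin{equation}\label{eq:riesz}
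  \int_\Rn\int_\Rn A_\beta(x-y)\phi(x)\psi(y)\dd y\dd x
  =\int_\Rn|2\pi\xi|^{-\beta}\hat\phi(\xi)\overline{\hat\psi(\xi)}\dd\xi .
\end{equation}
Throughout the paper we fix
\begin{equation}\label{eq:alpha}
  \alpha\in\big((0,2]\cap(0,n)\big)\setminus\{1\},\qquad
  s=1-\alpha/2\in[0,1)\setminus\{1/2\}.
\end{equation}

For \(s>0\) the Hilbert space \(H^s(\Omega;\Rn)\) consists of the functions for
which
\[
  \|u\|_{H^s(\Omega)}^2=\|u\|_{L^2(\Omega)}^2+[u]_{H^s(\Omega)}^2,\qquad
  [u]_{H^s(\Omega)}^2=\int_\Omega\int_\Omega
  \frac{|u(x)-u(y)|^2}{|x-y|^{n+2s}}\dd y\dd x,
\]
is finite, and \(H^0=L^2\).
The closure of \(\test\) in this space is \(H^s_0(\Omega;\Rn)\).

Given a load \(f\in L^2(\Omega;\Rn)\), Eringen's equations for a clamped body
are
\[
  -\diver\sigma=f,\quad
  \sigma(x)=\int_\Omega A_\alpha(x-y)\,C\varepsilon_u(y)\dd y
  \quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega .
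\]
They lead to the symmetric bilinear form
\begin{equation}\label{eq:a}
  a(u,v)=\int_\Omega\int_\Omega A_\alpha(x-y)\,
  C\varepsilon_u(x):\varepsilon_v(y)\dd y\dd x,\qquad u,v\in\test .
\end{equation}
The weak problem is to find \(u\in H^s_0(\Omega;\Rn)\) such that
\begin{equation}\label{eq:weak}
  a(u,v)=\int_\Omega f\cdot v\dd x
  \qquad\text{for all }v\in H^s_0(\Omega;\Rn).
\end{equation}
As in~\cite{EB}, the form in~\eqref{eq:weak} is the continuous extension
of~\eqref{eq:a}, whose existence is part of what must be proved.

Test functions are extended by zero to \(\Rn\), and \(\|\cdot\|\) denotes the
norm of \(L^2(\Rn)\).
We write \(X\lesssim Y\) if \(X\le cY\) with \(c\) independent of the functions
involved, and \(X\approx Y\) if also \(Y\lesssim X\).

\section{Analysis of the model with Riesz potential}
\label{sec:riesz}

We shall show that \(a(u,u)^{1/2}\) and \(\|u\|_{H^s(\Omega)}\) are both
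comparable, on test functions, with the norm
\[
  |u|_s=\Big(\int_\Rn|2\pi\xi|^{2s}|\hat u(\xi)|^2\dd\xi\Big)^{1/2}.
\]

\subsection{Korn's inequality, and bounds for the energy}
\label{subsec:korn}

\begin{proposition}\label{prop:korn}
For all \(u\in\test\),
\begin{equation}\label{eq:energy}
  \tfrac12\underline C\,|u|_s^2\le a(u,u)\le\overline C\,|u|_s^2 .
\end{equation}
\end{proposition}
\begin{proof}
We have \(\hat\varepsilon_u=\pi i(\hat u\otimes\xi+\xi\otimes\hat u)\), so
\(|\hat\varepsilon_u|^2=2\pi^2(|\xi|^2|\hat u|^2+|\xi\cdot\hat u|^2)\) and
\begin{equation}\label{eq:symbol}
  \tfrac12|2\pi\xi|^2|\hat u|^2\le|\hat\varepsilon_u|^2
  \le|2\pi\xi|^2|\hat u|^2 .
\end{equation}
By~\eqref{eq:riesz},
\(a(u,u)=\int_\Rn|2\pi\xi|^{-\alpha}\,
C\hat\varepsilon_u:\overline{\hat\varepsilon_u}\dd\xi\).
Apply~\eqref{eq:C} to the real and imaginary parts of \(\hat\varepsilon_u\),
and then use~\eqref{eq:symbol} and \(2-\alpha=2s\).
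\end{proof}

\subsection{Increments along a cone, and the doubling identity}
\label{subsec:doubling}

In this subsection \(0<s<1\).
Put
\[
  \delta_zu(x)=u(x+z)-u(x),\qquad
  \Omega_z=\{x\in\Omega\mid x+z\in\Omega\},\qquad
  \mathrm{d}\mu(z)=|z|^{-n-2s}\dd z .
\]
By a \emph{cone} we mean a nonempty open set \(K\subset\Rn\) with \(tK=K\) for
all \(t>0\), the case \(K=\Rn\) included.
The first formula below is a definition, and the second follows from the
substitution \(y=x+z\):
\begin{equation}\label{eq:seminorms}
  [u]_K^2=\int_K\|\delta_zu\|^2\dd\mu(z),\qquad
  [u]_{H^s(\Omega)}^2=\int_\Rn\|\delta_zu\|_{L^2(\Omega_z)}^2\dd\mu(z).
\end{equation}

\begin{lemma}\label{lem:cone}
For each fixed cone \(K\) we have \([u]_K\approx|u|_s\) on \(\test\).
\end{lemma}
\begin{proof}
By Plancherel's theorem,
\(\|\delta_zu\|^2=\int_\Rn4\sin^2(\pi\xi\cdot z)|\hat u(\xi)|^2\dd\xi\).
Integrating in polar coordinates \(z=t\omega\), we get
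\[
  [u]_K^2=k_s\int_\Rn
  \Big(\int_{K\cap\{|\omega|=1\}}|\xi\cdot\omega|^{2s}\dd\omega\Big)
  |\hat u(\xi)|^2\dd\xi,\qquad
  k_s=\int_0^\infty\frac{4\sin^2(\pi t)}{t^{1+2s}}\dd t\in(0,\infty),
\]
where \(\mathrm{d}\omega\) is the counting measure if \(n=1\).
The inner integral is continuous in \(\xi\) and homogeneous of degree \(2s\).
It is positive for \(\xi\ne0\) because \(K\) is open.
Hence it is comparable with \(|\xi|^{2s}\).
\end{proof}

We now double the step.
For \(v\in\test\), squaring and integrating
\(v(x+z)-v(x-z)=\delta_zv(x)+\delta_zv(x-z)\) gives
\[
  \|\delta_{2z}v\|^2=2\|\delta_zv\|^2+2P(z),\qquad
  P(z)=\int_\Rn\delta_zv(x)\cdot\delta_zv(x-z)\dd x .
\]
Since \(2K=K\), a change of variables shows that
\(\int_K\|\delta_{2z}v\|^2\dd\mu(z)=4^s[v]_K^2\), and \([v]_K\) is finite by
Lemma~\ref{lem:cone}.
Therefore
\begin{equation}\label{eq:doubling}
  (4^s-2)\,[v]_K^2=2\int_KP(z)\dd\mu(z).
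\end{equation}

\begin{lemma}[Doubling lemma]\label{lem:doubling}
Let \(K\) be a cone, let \(r>0\), and suppose that \(v\in\test\) satisfies
\begin{equation}\label{eq:inward}
  y+z\in\Omega\quad\text{whenever }y\in\supp v,\ z\in K,\ |z|<2r .
\end{equation}
Then, with \(m_r=\mu(\{|z|\ge r\})<\infty\),
\[
  |4^s-2|\,[v]_K\le2\big([v]_{H^s(\Omega)}^2+4m_r\|v\|^2\big)^{1/2}.
\]
\end{lemma}
\begin{proof}
Let \(z\in K\) and \(|z|<r\).
If \(\delta_zv(x-z)=v(x)-v(x-z)\) is not zero, then \(x\) or \(x-z\) lies in
\(\supp v\).
In either case~\eqref{eq:inward}, applied to the steps \(z\) and \(2z\), shows
that both \(x\) and \(x+z\) lie in \(\Omega\).
The integrand of \(P(z)\) thus vanishes outside \(\Omega_z\), and
\[
  |P(z)|\le\|\delta_zv\|\,\|\delta_zv\|_{L^2(\Omega_z)} .
\]
For \(|z|\ge r\) we use \(|P(z)|\le\|\delta_zv\|\cdot2\|v\|\) instead.
By~\eqref{eq:doubling}, \eqref{eq:seminorms} and the Cauchy--Schwarz inequality
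in \(L^2(\mu)\),
\[
  |4^s-2|\,[v]_K^2\le2\,[v]_K
  \big([v]_{H^s(\Omega)}^2+4m_r\|v\|^2\big)^{1/2}.
\]
It remains to cancel the finite factor \([v]_K\).
\end{proof}

\subsection{Existence of solutions in \(H^s_0(\Omega;\Rn)\)}
\label{subsec:exist}

\begin{proposition}\label{prop:norms}
For \(s\in[0,1)\setminus\{1/2\}\) we have
\(\|u\|_{H^s(\Omega)}\approx|u|_s\) on \(\test\).
\end{proposition}
\begin{proof}
For \(s=0\) this is Plancherel's theorem, so let \(s>0\).
Clearly \([u]_{H^s(\Omega)}\le[u]_\Rn\).
If \(|z|>\diam\Omega\), then \(u\) and \(u(\cdot+z)\) have disjoint supports
and \(\|\delta_zu\|^2=2\|u\|^2\).
Integrating over these \(z\) gives \(\|u\|\lesssim[u]_\Rn\).
Hence \(\|u\|_{H^s(\Omega)}\lesssim|u|_s\) by Lemma~\ref{lem:cone}.

For the converse, note that each \(p\in\overline\Omega\) admits a radius \(r\)
and a cone \(K\) such that~\eqref{eq:inward} holds for every \(v\) supported in
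\(\Omega\cap B(p,r)\).
If \(p\in\Omega\), take \(B(p,3r)\subset\Omega\) and \(K=\Rn\).
If \(p\in\partial\Omega\), take \(r\) such that \(\Omega\) coincides with
\(\{x_n>\gamma(x')\}\) in \(B(p,3r)\), and put \(K=\{z_n>L|z'|\}\), where \(L\)
is a Lipschitz constant of \(\gamma\).
For \(y,z\) as in~\eqref{eq:inward} we then have \(y+z\in B(p,3r)\) and
\(y_n+z_n>\gamma(y')+L|z'|\ge\gamma(y'+z')\).

Cover \(\overline\Omega\) by finitely many such balls \(B_j\), with cones
\(K_j\), and choose \(\phi_j\in C_c^\infty(B_j)\) with \(\sum_j\phi_j=1\) on
\(\overline\Omega\).
Lemmas~\ref{lem:cone} and~\ref{lem:doubling}, together with \(4^s\neq2\), yield
\[
  |u|_s\le\sum_j|\phi_ju|_s\lesssim\sum_j[\phi_ju]_{K_j}
  \lesssim\sum_j\|\phi_ju\|_{H^s(\Omega)}\lesssim\|u\|_{H^s(\Omega)} .
\]
The last step holds because
\(|(\phi_ju)(x)-(\phi_ju)(y)|\lesssim|u(x)-u(y)|+|x-y|\,|u(y)|\), and
\(\int_\Omega|x-y|^{2-n-2s}\dd x\) is bounded for \(y\in\Omega\).
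\end{proof}

The theorem of Evgrafov and Bellido now follows.

\begin{theorem}\label{thm:main}
Let \(\alpha\) and \(s\) satisfy~\eqref{eq:alpha}.
The form \(a\) extends uniquely to a bounded bilinear form on
\(H^s_0(\Omega;\Rn)\), and the extension is coercive.
For every \(f\in L^2(\Omega;\Rn)\) the problem~\eqref{eq:weak} has exactly one
solution \(u\in H^s_0(\Omega;\Rn)\), and
\(\|u\|_{H^s(\Omega)}\lesssim\|f\|_{L^2(\Omega)}\).
\end{theorem}
\begin{proof}
By Propositions~\ref{prop:korn} and~\ref{prop:norms}, the symmetric form \(a\)
is an inner product on \(\test\) whose norm is equivalent to
\(\|\cdot\|_{H^s(\Omega)}\).
By density it extends uniquely to an equivalent inner product on
\(H^s_0(\Omega;\Rn)\).
The right-hand side of~\eqref{eq:weak} is a linear functional of \(v\), bounded
by \(\|f\|_{L^2(\Omega)}\|v\|_{H^s(\Omega)}\).
The Riesz representation theorem gives a unique solution, and the choice
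\(v=u\) gives the estimate.
\end{proof}

\section{Extensions to heterogeneous materials and irregular domains}
\label{sec:ext}

Suppose now that \(C\) is a measurable function on \(\Rn\) whose values are
symmetric maps satisfying~\eqref{eq:C}.
A tensor given only on \(\Omega\) may be continued by \(\underline C\) times the
identity.
The model proposed in~\cite[Section~4]{EB} replaces~\eqref{eq:a} with
\begin{equation}\label{eq:ahet}
  a(u,v)=\int_\Rn C(x)\,\varepsilon_u^{\mathrm{nl}}(x):
  \varepsilon_v^{\mathrm{nl}}(x)\dd x,\qquad
  \varepsilon_u^{\mathrm{nl}}=A_{\alpha/2}*\varepsilon_u .
\end{equation}
The corresponding existence result, \cite[Theorem~17]{EB}, needs no further
ideas.

\begin{theorem}\label{thm:het}
Theorem~\ref{thm:main} holds for the form~\eqref{eq:ahet}.
\end{theorem}
\begin{proof}
By~\eqref{eq:riesz} with \(\beta=\alpha/2\), the Fourier transform of
\(\varepsilon_u^{\mathrm{nl}}\) is the square integrable function
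\(|2\pi\xi|^{-\alpha/2}\hat\varepsilon_u\).
Plancherel's theorem and~\eqref{eq:symbol} give
\(\frac12|u|_s^2\le\|\varepsilon_u^{\mathrm{nl}}\|^2\le|u|_s^2\), and
then~\eqref{eq:C} gives~\eqref{eq:energy}.
The proof of Theorem~\ref{thm:main} used nothing about \(a\) except its
symmetry and~\eqref{eq:energy}.
\end{proof}

For \(s>1/2\), that is, for \(\alpha<1\), the identity~\eqref{eq:doubling} also
makes the partition of unity and the regularity of the boundary unnecessary.
With a different constant, the next inequality can also be deduced from the
Hardy inequality of Loss and Sloane~\cite{LS}.

\begin{proposition}\label{prop:rough}
Let \(1/2<s<1\) and let \(\Omega\) be any bounded open set.
Then \((4^s-2)[u]_\Rn\le6[u]_{H^s(\Omega)}\) for all \(u\in\test\).
Consequently Theorems~\ref{thm:main} and~\ref{thm:het} hold on \(\Omega\).
\end{proposition}
\begin{proof}
Put \(g=u(x)-u(x-z)\), \(h=u(x+z)-u(x)\) and
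\(M=[u]_\Rn[u]_{H^s(\Omega)}\).
By~\eqref{eq:doubling},
\((4^s-2)[u]_\Rn^2=2\iint g\cdot h\dd x\dd\mu(z)\).
If at most one of the points \(x-z\), \(x\), \(x+z\) lies in \(\Omega\), then
\(g\cdot h\le0\).
By the Cauchy--Schwarz inequality, the integral of \(|g||h|\) is at most \(M\)
over the set where \(x,x+z\in\Omega\), and likewise over the set where
\(x-z,x\in\Omega\).
Over the set where \(x\pm z\in\Omega\) we use \(g\cdot h\le|g+h|^2/4\), and the
integral of this majorant equals \(4^{s-1}[u]_{H^s(\Omega)}^2\le M\).
Altogether \((4^s-2)[u]_\Rn^2\le6M\), which proves the inequality.
By Lemma~\ref{lem:cone} it replaces the second half of the proof of
Proposition~\ref{prop:norms}, the only place where the Lipschitz boundary was
used.
\end{proof}

\begin{remark}
The first part of the proof in~\cite{EB} is carried out for every positive
definite kernel \(A(x,y)=\tilde A(|x-y|)\) in \(L^1(\Omega\times\Omega)\)
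\cite[Theorem~10]{EB}.
We did not need this generality, but it too can be reached without spectral
theory or mollification, if the integration by parts
of~\cite[Lemma~8]{EB} is performed at a fixed shift.
Let \(B(\Phi,\Psi)=\int_\Omega\int_\Omega A(x,y)\,\Phi(x):\Psi(y)\dd y\dd x\),
with the ordinary product for scalars, and let \(u\in\test\).
For each \(z\), two integrations by parts give
\[
  \int_\Rn\partial_mu_k(x+z)\,\partial_ku_m(x)\dd x
  =\int_\Rn\partial_ku_k(x+z)\,\partial_mu_m(x)\dd x .
\]
Summing over \(k,m\) and integrating against \(\tilde A(|z|)\) shows that
\(B(\nabla u,(\nabla u)^{\mathrm T})=B(\diver u,\diver u)\ge0\).
Hence \(B(\varepsilon_u,\varepsilon_u)\ge\frac12B(\nabla u,\nabla u)\).
The orthogonality of symmetric and skew matrices gives
\(B(\varepsilon_u,\varepsilon_u)\le B(\nabla u,\nabla u)\).
For constant \(C\), expanding \(\varepsilon_u\) in an orthonormal eigenbasis of
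\(C\) now yields
\[
  \tfrac12\underline C\,B(\nabla u,\nabla u)
  \le B(C\varepsilon_u,\varepsilon_u)
  \le\overline C\,B(\nabla u,\nabla u),
\]
which are the coercivity and boundedness estimates of that theorem.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BCM}
J.~C. Bellido, J.~Cueto, and C.~Mora-Corral.
Eringen's model via linearization of nonlocal hyperelasticity.
arXiv:2303.05902, 2023.

\bibitem{BG}
J.~C. Bellido and G.~Garc\'ia-S\'aez.
A general theory of nonlocal elasticity based on nonlocal gradients and
connections with Eringen's model.
arXiv:2601.19797, 2026.

\bibitem{DL}
R.~A. DeVore and G.~G. Lorentz.
\emph{Constructive Approximation}.
Springer, 1993.

\bibitem{DPV}
E.~Di~Nezza, G.~Palatucci, and E.~Valdinoci.
Hitchhiker's guide to the fractional Sobolev spaces.
\emph{Bull. Sci. Math.}, 136:521--573, 2012.

\bibitem{dyda}
B.~Dyda.
A fractional order Hardy inequality.
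\emph{Illinois J. Math.}, 48:575--588, 2004.

\bibitem{eringen}
A.~C. Eringen.
\emph{Nonlocal Continuum Field Theories}.
Springer, 2002.

\bibitem{EB}
A.~Evgrafov and J.~C. Bellido.
From nonlocal Eringen's model to fractional elasticity.
arXiv:1806.03906, 2018.

\bibitem{grisvard}
P.~Grisvard.
\emph{Elliptic Problems in Nonsmooth Domains}.
Pitman, 1985.

\bibitem{LS}
M.~Loss and C.~Sloane.
Hardy inequalities for fractional integrals on general domains.
arXiv:0907.3054, 2009.

\bibitem{MVN}
B.~B. Mandelbrot and J.~W. Van~Ness.
Fractional Brownian motions, fractional noises and applications.
\emph{SIAM Rev.}, 10:422--437, 1968.

\bibitem{mclean}
W.~McLean.
\emph{Strongly Elliptic Systems and Boundary Integral Equations}.
Cambridge University Press, 2000.

\bibitem{silhavy}
M.~\v{S}ilhav\'y.
Fractional strain tensor and fractional elasticity.
Preprint 11-2022, Institute of Mathematics, Czech Academy of Sciences, 2022.

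\bibitem{stein}
E.~M. Stein.
\emph{Singular Integrals and Differentiability Properties of Functions}.
Princeton University Press, 1970.

\end{thebibliography}

\end{document}
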